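\documentclass[reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, hyperref}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}

\numberwithin{equation}{section}

\newcommand{\domleq}{\preceq}
\newcommand{\supp}[1]{\mathrm{supp}(#1)}
\newcommand{\rows}[2]{\mathrm{rows}_{#1}(#2)}
\newcommand{\cols}[2]{\mathrm{cols}_{#1}(#2)}
\newcommand{\rects}[3]{\mathrm{rects}_{#1,#2}(#3)}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\bx}[3]{\put(#1,#2){\framebox(1,1){$#3$}}}

\begin{document}
\title[Necessary Conditions for Schur-Positivity: A Short Proof]
{A Short Proof of McNamara's Necessary Conditions for Schur-Positivity}
\author{Claude}
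\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara showed that if a difference $s_A - s_B$ of skew Schur functions is
Schur-positive, or merely if the support of $s_A$ contains that of $s_B$, then
the row overlap partitions of $B$ dominate those of $A$.  We give a short proof
of this theorem.  The number of $k \times l$ rectangles in a skew shape is the
least number of boxes left after peeling off $k-1$ horizontal strips and $l-1$
vertical strips, and the Pieri rule shows that this minimum can be read from
the support.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Schur functions are the characters of the irreducible polynomial
representations of the general linear groups.  When the difference $s_A - s_B$
of two skew Schur functions is \emph{Schur-positive}, meaning that its
coefficients in the Schur basis are nonnegative, the representation attached to
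the skew shape $B$ embeds in the one attached to $A$.  Many families of such
pairs have been studied; see \cite{BBR06, FFLP05, LPP07}.

In the opposite direction, one can ask what Schur-positivity forces on the two
shapes.  Reiner, Shaw and van Willigenburg \cite{RSV07} proved that $s_A$
determines the overlaps among the rows of $A$.  McNamara
\cite[Corollary~3.10]{McN08} turned this into an inequality: if every Schur
function occurring in $s_B$ occurs in $s_A$, then the row overlaps of $B$
dominate those of $A$.  Equivalently, for all $k$ and $l$, the shape $A$
contains no more $k \times l$ rectangles than $B$ does.  Our aim is a simpler
proof of this result, which is stated in full as Corollary~\ref{cor:combine}.

We know of two earlier proofs.  The one in \cite{McN08} constructs a
Littlewood--Richardson filling of $B$ out of a most dominant and a least
dominant filling.  It then analyzes a filling of $A$ with the same content,
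using dominance bounds on the constituents of a skew Schur function, the
behavior of dominance under transposition, and lemmas on trimming shapes and
sorting rows.  The one in \cite{McN14} follows the same plan with standard Young
tableaux, and yields a stronger, quasisymmetric statement.  Both compare the
overlap partitions first and deduce the inequality for rectangles afterwards.

We begin with the rectangles instead.  Their number solves an elementary
minimization problem about removing strips from a shape
(Lemma~\ref{lem:peel}), and a single inner product carries an optimal solution
for $B$ over to $A$ (Theorem~\ref{thm:main}).  We construct no
Littlewood--Richardson fillings and use none of the auxiliary results just
listed.  Dominance order enters only when we translate the conclusion into the
language of overlaps.

Several ingredients have antecedents.  Removing the top box of every column is
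the operation $\mathrm{trim}$ of \cite{McN08}, and the idea of transferring one
extremal object from $B$ to $A$ is also from that paper; a row version of
$\mathrm{trim}$ is used in \cite{McN14}.  Horizontal strips followed by vertical
strips make up the hook tableaux of Berele and Regev \cite{BeRe87}, and
Lemma~\ref{lem:peel} is a quantitative skew form of their criterion for such a
tableau to exist.  Gutschwager \cite{Gut08} showed that the support of $s_A$
detects whether $A$ contains a given rectangle at all.

Section~\ref{sec:prelims} collects the standard facts we need, and
Section~\ref{sec:main} contains the proof.  In Section~\ref{sec:specialcases} we
express the number of rectangles in terms of the support, and show that
Lemma~\ref{lem:peel} also gives the theorem of \cite{McN14} directly.

\section{Preliminaries}\label{sec:prelims}

Our general references are \cite{Mac95} and \cite{ECII}.

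\subsection{Skew shapes}
A partition $\lambda = (\lambda_1, \lambda_2, \ldots)$ is padded with zeros and
identified with its Young diagram, whose $i$th row from the top has $\lambda_i$
boxes.  Its transpose is $\lambda^t$.  For $\mu \subseteq \lambda$, the
\emph{skew shape} $A = \lambda/\mu$ consists of the boxes of $\lambda$ that are
not in $\mu$, and $|A|$ is the number of these boxes.  The rows and columns of a
skew shape have no gaps.  A \emph{horizontal strip} is a skew shape with no two
boxes in one column, and a \emph{vertical strip} is a skew shape with no two
boxes in one row.  Strips may be empty.

\subsection{Skew Schur functions and the Pieri rule}
Let $\ip{\cdot}{\cdot}$ be the inner product on symmetric functions for which
the Schur functions $s_\nu$ are orthonormal.  Let $h_p$ and $e_p$ be the
complete and elementary symmetric functions, with $h_0 = e_0 = 1$.  The
\emph{support} of a skew shape $A$ is
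\[
\supp{A} = \{ \nu : \ip{s_A}{s_\nu} \neq 0 \}.
\]
We use three textbook facts.
\begin{itemize}
\item[(S1)] For every symmetric function $f$, we have
$\ip{s_{\lambda/\mu}}{f} = \ip{s_\lambda}{s_\mu f}$.  This is the definition of
$s_{\lambda/\mu}$ in \cite[I.(5.1)]{Mac95}.
\item[(S2)] (The Pieri rule \cite[I.(5.16), (5.17)]{Mac95}.)  The product
$s_\mu h_p$ is the sum of the $s_\kappa$ for which $\kappa/\mu$ is a horizontal
strip of size $p$.  The same holds for $s_\mu e_p$ with vertical strips.
\item[(S3)] Skew Schur functions are Schur-positive: $\ip{s_A}{s_\nu} \geq 0$
for all $A$ and $\nu$.  See \cite[I.9]{Mac95} or \cite[Section~7.18]{ECII}.
\end{itemize}

\subsection{Extended dominance order}
For partitions $\alpha$ and $\beta$, whose sizes may differ, we write
$\alpha \domleq \beta$ if
$\alpha_1 + \cdots + \alpha_j \leq \beta_1 + \cdots + \beta_j$ for all $j$.
For an integer $c \geq 0$, let
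\[
t_c(\alpha) = \sum_i \max(\alpha_i - c, 0)
\]
be the number of boxes of $\alpha$ to the right of column $c$.  The next lemma is
the classical criterion for weak majorization \cite[Chapter~4]{MOA11}; we include
its proof.

\begin{lemma}\label{lem:dominance}
We have $\alpha \domleq \beta$ if and only if $t_c(\alpha) \leq t_c(\beta)$ for
all $c \geq 0$.
\end{lemma}

\begin{proof}
For any partition $\gamma$ and any $j, c \geq 0$,
\[
\gamma_1 + \cdots + \gamma_j \leq jc + t_c(\gamma),
\]
with equality if the first $j$ parts are at least $c$ and the others are at most
$c$.  If $\alpha \domleq \beta$ and $c$ is given, let $j$ be the number of parts
of $\alpha$ exceeding $c$.  Then
\[
jc + t_c(\alpha) = \alpha_1 + \cdots + \alpha_j
\leq \beta_1 + \cdots + \beta_j \leq jc + t_c(\beta).
\]
For the converse, given $j \geq 1$, let $c = \beta_j$.  Then
\[
\alpha_1 + \cdots + \alpha_j \leq jc + t_c(\alpha)
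\leq jc + t_c(\beta) = \beta_1 + \cdots + \beta_j. \qedhere
\]
\end{proof}

\section{Necessary conditions for Schur-positivity}\label{sec:main}

We first recall the three measures of overlap introduced in \cite{RSV07}.
Throughout, $k$ and $l$ are positive integers.

\begin{definition}
Let $A$ be a skew shape.  For each set of $k$ consecutive rows, count the
columns that contain a box of $A$ in all $k$ of these rows.  Sorting the counts
gives a partition $\rows{k}{A}$.  Exchanging the roles of rows and columns
defines $\cols{l}{A}$.  Finally, $\rects{k}{l}{A}$ is the number of rectangles
contained in $A$ that are $k$ boxes high and $l$ boxes wide.
\end{definition}

If $k$ consecutive rows have $w$ columns in common, then these columns are
consecutive, so the rows contain $\max(w-l+1,0)$ of the rectangles.  Summing, and
arguing likewise for columns, we obtain the identity of \cite{RSV07}
\begin{equation}\label{equ:rects}
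\rects{k}{l}{A} = t_{l-1}(\rows{k}{A}) = t_{k-1}(\cols{l}{A}).
\end{equation}
In view of Lemma~\ref{lem:dominance}, we may therefore concentrate on
rectangles.

To \emph{peel} a strip from $\lambda/\mu$ is to replace $\lambda/\mu$ by
$\lambda/\kappa$, where $\mu \subseteq \kappa \subseteq \lambda$ and
$\kappa/\mu$ is a strip.  Peeling a horizontal strip removes at most the top box
of each column.  We can remove all of these top boxes at once, by taking
$\kappa^t_j = \min(\lambda^t_j, \mu^t_j + 1)$.  The same statements hold for
vertical strips and the leftmost boxes of the rows.

\begin{definition}
A \emph{$(k,l)$-peeling} of a skew shape consists of peeling $k-1$ horizontal
strips and then $l-1$ vertical strips, one after another.  Its \emph{type} is the
list $(p_1, \ldots, p_{k-1}; q_1, \ldots, q_{l-1})$ of the sizes of the strips.
The \emph{greedy} $(k,l)$-peeling takes the largest possible strip at each step.
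\end{definition}

\begin{example}
The greedy $(2,3)$-peeling of $A = 6552/21$ removes the boxes marked $a$, then
those marked $b$, then those marked $c$:
\setlength{\unitlength}{5mm}
\[
\begin{picture}(6,4)(0,0)
\bx{2}{3}{a}\bx{3}{3}{a}\bx{4}{3}{a}\bx{5}{3}{a}
\bx{1}{2}{a}\bx{2}{2}{b}\bx{3}{2}{c}\bx{4}{2}{\bullet}
\bx{0}{1}{a}\bx{1}{1}{b}\bx{2}{1}{c}\bx{3}{1}{\bullet}\bx{4}{1}{\bullet}
\bx{0}{0}{b}\bx{1}{0}{c}
\end{picture}
\]
Its type is $(6;3,3)$.  The three surviving boxes are the bottom right corners of
the $2 \times 3$ rectangles in $A$.  Here $\rows{2}{A} = 432$ and
$\cols{3}{A} = 3211$, in agreement with \eqref{equ:rects}.
\end{example}

\begin{lemma}\label{lem:peel}
Every $(k,l)$-peeling of a skew shape $A$ leaves at least $\rects{k}{l}{A}$
boxes, and the greedy one leaves exactly this many.
\end{lemma}

\begin{proof}
The horizontal strips remove at most the top $k-1$ boxes of each column, and the
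vertical strips remove at most the leftmost $l-1$ boxes of each remaining row.
So a box survives whenever it is the rightmost of $l$ consecutive boxes in a row,
each having at least $k-1$ boxes of $A$ above it.  In the greedy peeling both
phases remove everything they can, so no other box survives.  The boxes just
described are precisely the bottom right corners of the $k \times l$ rectangles
in $A$.
\end{proof}

\begin{theorem}\label{thm:main}
If skew shapes $A$ and $B$ satisfy $\supp{A} \supseteq \supp{B}$, then
\[
\rects{k}{l}{A} \leq \rects{k}{l}{B} \quad \text{for all $k$ and $l$}.
\]
\end{theorem}

\begin{proof}
Let $(p;q)$ be the type of the greedy $(k,l)$-peeling of $B$.  By
Lemma~\ref{lem:peel}, this peeling leaves $m = \rects{k}{l}{B}$ boxes.  Put
\begin{equation}\label{equ:test}
f = h_{p_1} \cdots h_{p_{k-1}} \, e_{q_1} \cdots e_{q_{l-1}} \, h_1^{\,m}.
\end{equation}
For any skew shape $C = \lambda/\mu$, (S1) says that $\ip{s_C}{f}$ is the
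coefficient of $s_\lambda$ in $s_\mu f$.  By (S2), it counts the ways to exhaust
$C$ by a $(k,l)$-peeling of type $(p;q)$ followed by peeling $m$ single boxes.
Any skew shape can be peeled one box at a time.  So $\ip{s_C}{f} \geq 0$, and
\begin{equation}\label{equ:detect}
\ip{s_C}{f} > 0 \iff
\text{$C$ has a $(k,l)$-peeling of type $(p;q)$ leaving $m$ boxes}.
\end{equation}

In particular $\ip{s_B}{f} > 0$, so $\ip{s_\nu}{f} > 0$ for some
$\nu \in \supp{B} \subseteq \supp{A}$.  By (S3),
\[
\ip{s_A}{f} = \sum_\rho \ip{s_A}{s_\rho} \ip{s_\rho}{f}
\geq \ip{s_A}{s_\nu} \ip{s_\nu}{f} > 0.
\]
Thus $A$ has a $(k,l)$-peeling leaving $m$ boxes, and Lemma~\ref{lem:peel} gives
$\rects{k}{l}{A} \leq m$.
\end{proof}

The main result of \cite{McN08} follows at once.

\begin{corollary}[McNamara]\label{cor:combine}
For any skew shapes $A$ and $B$, the conditions
\begin{itemize}
\item[(a)] $\rows{k}{A} \domleq \rows{k}{B}$ for every $k$,
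\item[(b)] $\cols{l}{A} \domleq \cols{l}{B}$ for every $l$,
\item[(c)] $\rects{k}{l}{A} \leq \rects{k}{l}{B}$ for every $k$ and $l$
\end{itemize}
are equivalent.  They hold whenever $\supp{A} \supseteq \supp{B}$, and in
particular whenever $s_A - s_B$ is Schur-positive.
\end{corollary}

\begin{proof}
By \eqref{equ:rects} and Lemma~\ref{lem:dominance}, each of (a) and (b) is
equivalent to (c), which Theorem~\ref{thm:main} derives from support
containment.  If $s_A - s_B$ is Schur-positive, then
$\ip{s_A}{s_\nu} \geq \ip{s_B}{s_\nu} \geq 0$ for all $\nu$, so
$\supp{A} \supseteq \supp{B}$.
\end{proof}

\section{Special cases and a strengthening}\label{sec:specialcases}

Nothing in this section is needed for Corollary~\ref{cor:combine}.

\subsection{Reading the overlaps from the support}
As observed in \cite{McN08}, applying Corollary~\ref{cor:combine} in both
directions shows that shapes with the same support have the same overlaps.  Our
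proof makes the dependence explicit.  Note that for a partition $\nu$, the
number $\rects{k}{l}{\nu}$ counts the boxes $(i,j)$ of $\nu$ with $i \geq k$ and
$j \geq l$.

\begin{corollary}\label{cor:min}
For every skew shape $B$,
\[
\rects{k}{l}{B} = \min_{\nu \in \supp{B}} \rects{k}{l}{\nu}.
\]
\end{corollary}

\begin{proof}
If $\nu \in \supp{B}$, then $\supp{B} \supseteq \{\nu\} = \supp{\nu}$, so
$\rects{k}{l}{B} \leq \rects{k}{l}{\nu}$ by Theorem~\ref{thm:main}.  With $f$ as
in \eqref{equ:test}, some $\nu \in \supp{B}$ has $\ip{s_\nu}{f} > 0$.  For this
$\nu$, \eqref{equ:detect} and Lemma~\ref{lem:peel} give
$\rects{k}{l}{\nu} \leq m = \rects{k}{l}{B}$.
\end{proof}

A minimizing $\nu$ can also be obtained from the filling constructed in
\cite{McN08}.  Asking when the two sides of the formula are nonzero recovers
Gutschwager's theorem \cite[Section~3]{Gut08}: $B$ contains a $k \times l$
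rectangle if and only if every partition in its support does.

\subsection{Quasisymmetric supports}
A \emph{descent} of a standard Young tableau is an entry $i$ such that $i+1$ lies
in a lower row.  By \cite[Theorem~7.19.7]{ECII}, the fundamental quasisymmetric
functions occurring in $s_A$ are those indexed by the descent sets of the
standard Young tableaux of shape $A$.  The hypothesis below therefore says that
every fundamental quasisymmetric function occurring in $s_B$ occurs in $s_A$,
which is weaker than $\supp{A} \supseteq \supp{B}$.

\begin{theorem}[{McNamara \cite[Theorem~4.1]{McN14}}]
Suppose that $|A| = |B|$, and that the descent set of every standard Young
tableau of shape $B$ is also that of a standard Young tableau of shape $A$.  Then
conditions {\upshape (a)--(c)} of Corollary~\ref{cor:combine} hold.
\end{theorem}

\begin{proof}
Number the boxes of $B$ in the order in which the greedy $(k,l)$-peeling removes
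them, going from left to right in the horizontal strips and from top to bottom in
the vertical strips.  Number the surviving boxes last, row by row.  The result is
a standard Young tableau.  Let $I_r$ be the interval of entries in the $r$th
strip.  When $i$ and $i+1$ both lie in $I_r$, the entry $i$ is a descent if and
only if $r \geq k$.

Take a standard Young tableau of shape $A$ with the same descent set.  For
$r < k$, each entry of $I_r$ after the first lies in a weakly higher row than the
previous one, so no two share a column.  For $r \geq k$, each lies in a strictly
lower row than the previous one, so no two share a row.  Removing the boxes with
entries in $I_1, I_2, \ldots$ in turn is therefore a $(k,l)$-peeling of $A$.  It
has the same type as the greedy peeling of $B$, so it leaves $\rects{k}{l}{B}$
boxes.  Lemma~\ref{lem:peel} now gives (c), and hence (a) and (b).
\end{proof}

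\end{document}
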